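\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\newcommand{\CI}{\mathbf{C}}
\newcommand{\RI}{\mathbf{R}}
\newcommand{\ZI}{\mathbf{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}

\title[Property RD and mesoscopic rank for $B_4$]{Elementary proofs of property RD and exponential mesoscopic rank for the braid group $B_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barr\'e and Pichot that the braid group $B_4$, its central quotient and $\Aut(F_2)$ have property RD. The argument uses reduced words in three letters and medians in trees. It needs no CAT(0) geometry, curve complexes or normal forms for braids.

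We also give a short proof of their second theorem, that $B_4$ and its central quotient have exponential mesoscopic rank.
\end{abstract}

\maketitle

\section{Introduction}

The braid group on 4 strings is
\[
B_4=\langle \sigma_1,\sigma_2,\sigma_3\mid \sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\ \sigma_2\sigma_3\sigma_2=\sigma_3\sigma_2\sigma_3,\ \sigma_1\sigma_3=\sigma_3\sigma_1\rangle .
\]
Its center is generated by $z=(\sigma_1\sigma_2\sigma_3)^4$, and we write $G=B_4/\langle z\rangle$.

There are two classical descriptions of $G$. Dyer, Formanek and Grossman \cite{DFG} showed that it is isomorphic to a subgroup of index 2 in $\Aut(F_2)$, where $F_2$ is the free group of rank 2. Work of Brady \cite{Brady} (see also Crisp and Paoluzzi \cite{CP}) gives a proper cocompact action of $G$ on a CAT(0) complex $X$ of dimension 2, and one of $B_4$ on $X\times\RI$. Barr\'e and Pichot \cite{BP} used the second description to prove the two theorems below. We reprove the first of them from the algebraic description, and the second from the geometric one.

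\subsection{Property RD}
A finitely generated group $\Lambda$, with word length $|\cdot|$, has \emph{property RD} \cite{Jol} if for some polynomial $P$ the inequality
\[
\|f*\xi\|_2\leq P(r)\|f\|_2\|\xi\|_2
\]
holds whenever $f,\xi\in\CI\Lambda$ and $f$ is supported in the ball $\Lambda_r=\{g : |g|\leq r\}$. The choice of a finite generating set does not matter.

\begin{theorem}[\cite{BP}]\label{th1}
The groups $B_4$ and $G=B_4/\langle z\rangle$ have property RD.
\end{theorem}

The proof in \cite{BP} rests on a general theorem of \cite{rd} about CAT(0) complexes of equilateral triangles, which extends the method of Ramagge--Robertson--Steger \cite{RRS} and Lafforgue \cite{Laf}. A cocycle estimate then leads from $G$ to $B_4$. A second proof is due to Behrstock and Minsky \cite{BM}, who treat all mapping class groups; see also Bowditch \cite{Bow} and Sapir \cite{Sapir}. They construct centroids of triangles using the hyperbolicity of curve complexes, the distance formula and the consistency theorem for subsurface projections.

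We also construct centroids, but by hand. The group $\Aut(F_2)$ has a subgroup of finite index whose Cayley graph is a family of trivalent trees, indexed by the vertices of a trivalent base tree. A triangle has a median in each tree of the family. When this median fails to be a centroid, two of the three legs issuing from it begin with words which point to a neighbouring vertex of the base. Two neighbours cannot point at each other, so one of the medians is a centroid.

Section \ref{s2} contains the analytic part of the proof and Section \ref{s3} the combinatorial part. The only results quoted there without proof are the isomorphism of \cite{DFG}, Nielsen's theorem that $\Aut(F_2)/\Inn(F_2)=\GL_2(\ZI)$, and the structure of the level 2 congruence subgroup of $\PSL_2(\ZI)$. As in \cite{BP}, one also obtains:

\begin{corollary}\label{cor}
The group $\Aut(F_2)$ has property RD.
\end{corollary}

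\subsection{Intermediate rank}
Mesoscopic rank was introduced in \cite{rd} to count the large flat balls of a CAT(0) space which lie in no flat. The definition is recalled in Section \ref{s4}.

\begin{theorem}[\cite{BP}]\label{th2}
The groups $B_4$ and $G$ have exponential mesoscopic rank.
\end{theorem}

The proof, in Section \ref{s5}, is independent of that of Theorem \ref{th1} and stays closer to the work of Barr\'e and Pichot. As in \cite{BP}, the flat disks are obtained by attaching strips to an obtuse sector. To see that they lie in no flat we use an observation from their later paper \cite{puzzles}: certain blocks of tiles propagate forward in any flat, and two such trains of blocks cannot cross. This allows a symmetric construction, with no analysis of the links near the boundary of the disk.

\section{Property of rapid decay}\label{s2}

Haagerup's inequality for free groups \cite{Haa} comes from the fact that the three sides of a triangle in a tree have a common point. Chatterji--Ruane \cite{CR}, Dru\c tu--Sapir \cite{DS} and Sapir \cite{Sapir} turned this into general criteria for property RD. In the following variant of their criteria, only triangles with three short sides have to be considered.

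\begin{lemma}\label{crit}
Let $\Lambda$ be a finitely generated group and let $\kappa,d\geq1$. Suppose that for every integer $n\geq 1$ there are subsets $C_n(g)\subset\Lambda$, for $g\in\Lambda_n$, each with at most $\kappa n^d$ elements, such that
\[
C_n(g)\cap gC_n(h)\cap C_n(gh)\neq\emptyset\qquad\text{whenever } g,h,gh\in\Lambda_n .
\]
Then $\Lambda$ has property RD.
\end{lemma}

\begin{proof}
Let $f_1,f_2,f_3\geq0$ be supported in $\Lambda_n$. Define matrices $F_i$, indexed by $\Lambda\times\Lambda$, by $F_i(u,v)=f_i(uv^{-1})$ if $uv^{-1}\in\Lambda_n$ and $u\in C_n(uv^{-1})$, and $F_i(u,v)=0$ otherwise. Their Hilbert--Schmidt norms satisfy $\|F_i\|_{HS}^2\leq\kappa n^d\|f_i\|_2^2$. Given $g,h$ with $g,h,gh\in\Lambda_n$, choose $u$ in the above intersection and put $v=g^{-1}u$ and $w=h^{-1}v$. The triple $(u,v,w)$ determines $(g,h)$, and $f_1(g)f_2(h)f_3(gh)=F_1(u,v)F_2(v,w)F_3(u,w)$. Hence
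\[
\langle f_1*f_2,f_3\rangle\leq\langle F_1F_2,F_3\rangle_{HS}\leq(\kappa n^d)^{3/2}\|f_1\|_2\|f_2\|_2\|f_3\|_2 .
\]
Take $n=2r$ and $f_3=f_1*f_2$. With $D=3d/2$ and a constant $M\geq1$ we get, for integers $r\geq 1$,
\begin{equation}\label{short}
\|f_1*f_2\|_2\leq Mr^D\|f_1\|_2\|f_2\|_2\qquad\text{if $f_1$ and $f_2$ are supported in }\Lambda_r .
\end{equation}
This extends to complex functions by taking absolute values.

Now let $f$ be self-adjoint and supported in $\Lambda_r$, and put $x_k=M(2^{k+1}r)^D\|f^{*2^k}\|_2$. By \eqref{short} we have $x_{k+1}\leq x_k^2$. If $\xi\in\CI\Lambda$ and $\|\xi\|_2=1$, then $\|f*\xi\|_2^2=\langle f*f*\xi,\xi\rangle\leq\|f*f*\xi\|_2$, and by iteration
\[
\|f*\xi\|_2^{2^k}\leq\|f^{*2^k}*\xi\|_2\leq x_k\|\xi\|_1\leq x_0^{2^k}\|\xi\|_1 .
\]
Taking roots and letting $k\to\infty$ gives $\|f*\xi\|_2\leq x_0=M(2r)^D\|f\|_2$. For general $f$, apply this to $(f+f^*)/2$ and $(f-f^*)/2i$.
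\end{proof}

We also need three easy permanence properties, which go back to Jolissaint \cite{Jol}.

\begin{lemma}\label{perm}
If $\Lambda$ has property RD, then so do its finitely generated subgroups, the groups containing it with finite index, and $\Lambda\times\ZI$.
\end{lemma}

\begin{proof}
In the first case, the ball of radius $r$ of the new group lies in a ball of radius $O(r)$ of $\Lambda$. In the other two cases it is covered by $O(r)$ translates of such a ball, and the regular representation restricts to a multiple of that of $\Lambda$. So it suffices to split $f$ into $O(r)$ terms and use the triangle inequality.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}

\subsection{A subgroup of finite index in $\Aut(F_2)$}
Let $W=\langle a,b,c\mid a^2=b^2=c^2=1\rangle$. We identify its elements with reduced words, that is, words in which consecutive letters are distinct. Consider the three involutive automorphisms
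\[
\theta_a: b\mapsto aba,\qquad \theta_b: c\mapsto bcb,\qquad \theta_c: a\mapsto cac
\]
of $W$, each of which fixes the two remaining letters. They define an action on $W$ of the abstract free product $Q=\langle\theta_a\rangle*\langle\theta_b\rangle*\langle\theta_c\rangle$. Put
\[
\G=W\rtimes Q,\qquad (w,q)(w',q')=(w\,q(w'),qq').
\]
The construction is invariant under cyclic permutations of $a,b,c$. The next lemma is part of the well-known isomorphism $\Aut(W)\simeq\Aut(F_2)$ (see \cite{PRW}).

\begin{lemma}\label{index}
The group $\G$ is isomorphic to a subgroup of finite index in $\Aut(F_2)$.
\end{lemma}

\begin{proof}
The words of even length form a free group $F_2$ with basis $u=ab$, $v=ac$, on which $\G$ acts by conjugation. The letter $a$ inverts $u$ and $v$. By Nielsen's theorem \cite[Proposition I.4.5]{LS}, $W$ therefore maps isomorphically onto the kernel of $\Aut(F_2)\to\PGL_2(\ZI)$.

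The automorphisms $\theta_a,\theta_b,\theta_c$ send $(u,v)$ to $(u^{-1},v)$, $(u,uv^{-1}u)$ and $(v^{-2}u,v^{-1})$ respectively. So the elements of odd length in $Q$ have determinant $-1$. Those of even length form the subgroup generated by $\theta_a\theta_b$ and $\theta_a\theta_c$, whose images are
$\pm\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\pm\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$.
These images freely generate the level 2 congruence subgroup of $\PSL_2(\ZI)$. Thus $Q$ embeds in $\PGL_2(\ZI)$ with finite index, and the lemma follows.
\end{proof}

\subsection{Words}
The \emph{skeleton} of $w\in W$ is the sequence of $b$'s and $c$'s left by erasing its $a$'s. Two consecutive equal terms of the skeleton are always separated by an $a$ in $w$. The definition of $\theta_a$ gives the following rule.

\begin{itemize}
\item[(R)] The words $w$ and $\theta_a(w)$ have the same skeleton. Two consecutive distinct terms of the skeleton are separated by an $a$ in exactly one of these two words.
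\end{itemize}

For a letter $s$, call a word \emph{$s$-alternating} if one of any two consecutive letters is $s$. Say that it has \emph{type $s$} if, in addition, it contains all three letters. A word has at most one type, and the reversed word has the same type. Subwords will always consist of consecutive letters.

The next lemma is a weak form of the classical description of the primitive elements of $F_2$ (compare \cite{CMZ}).

\begin{lemma}\label{words}
Let $q\in Q$ have a reduced expression of length $k\geq1$ beginning with $\theta_s$, and let $t$ be a letter. Then $q(t)$ is $s$-alternating, and its subwords of length at least $2k+2$ have type $s$.
\end{lemma}

\begin{proof}
We argue by induction on $k$, and may assume that $s=a$. Write $q(t)=\theta_a(w)$. The word $w$ is a letter, or is $b$- or $c$-alternating, and its subwords omitting a letter have length at most $2k-1$. In particular $w$ contains neither $bac$ nor $cab$. By (R), $\theta_a(w)$ contains neither $bc$ nor $cb$, so it is $a$-alternating.

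Take a subword of $\theta_a(w)$ which omits a letter, and remove any $a$ at its two ends. What remains is empty or of the form $b(ab)^j$ or $c(ac)^j$, so by (R) it also occurs in $w$. Hence the subword has length at most $2k+1$.
\end{proof}

\subsection{Trees and centroids}
For $q\in Q$ let $T_q$ be the tree with vertex set $W$ and with an edge labelled $s$ between $w$ and $w\,q(s)$, for every $w\in W$ and every letter $s$. The segment $[w,w']_q$ of $T_q$ spells the word $q^{-1}(w^{-1}w')$. The \emph{type} of a segment is the type of this word, if it has one. We first record an instance of bounded cancellation.

\begin{lemma}\label{median}
Fix three elements of $W$ and let $m_q$ be their median in $T_q$. Then for every letter $s$, the median $m_{q\theta_s}$ is equal to $m_q$ or to $m_q\,q(s)$.
\end{lemma}

\begin{proof}
After applying $q^{-1}$ we may assume that $q=1$, and by symmetry that $s=a$. Contracting the edges labelled $a$ in $T_1$ and in $T_{\theta_a}$ produces the same tree: its vertices are the cosets $w\langle a\rangle$, and the neighbours of $w\langle a\rangle$ are the cosets of $wb$, $wab$, $wc$ and $wac$. Contraction preserves medians, so $m_1\langle a\rangle=m_{\theta_a}\langle a\rangle$.
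\end{proof}

Fix $n\geq1$ and put $R=n(2n+2)$. Let $p=(w_i,q_i)_{0\leq i\leq k}$ be a path of length $k\leq n$ in the Cayley graph of $\G$ for the generators $a,b,c,\theta_a,\theta_b,\theta_c$. The $q_i$ are the vertices of a subtree $Q(p)$ of the Cayley tree of $Q$, of diameter at most $n$.

For $q\in Q(p)$, we call $[w_0,w_k]_q$ the \emph{side} of $p$ in $T_q$, and the segments $[w_i,w_{i+1}]_q$ the \emph{pieces} of $p$ in $T_q$. Since $T_q$ is a tree, the pieces cover the side. A piece which is not a point spells $q^{-1}q_i(t)$ for some letter $t$, and has length 1 if $q_i=q$. If $q_i\neq q$ and $q^{-1}q_i$ begins with $\theta_s$, then $q\theta_s$ is the neighbour of $q$ in the direction of $q_i$. So Lemma \ref{words} gives:

\begin{itemize}
\item[($*$)] If a piece of $p$ in $T_q$ has length at least $2n+2$, then all its subsegments of length at least $2n+2$ have one and the same type $s$, and $q\theta_s\in Q(p)$.
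\end{itemize}

Let $C(p)\subset\G$ be the set of pairs $(w,q)$ such that $q\in Q(p)$ and $w$ is a vertex of the side $[w_0,w_k]_q$ at distance at most $R$ from the nearest point projection of some $w_i$ to that side. Then
\begin{equation}\label{count}
\#C(p)\leq(n+1)^2(2R+1)=(n+1)^2(2n+1)^2 .
\end{equation}
Moreover $C(gp)=gC(p)$ for $g=(w',q')\in\G$, since $w\mapsto w'q'(w)$ is an isomorphism from $T_q$ to $T_{q'q}$.

\begin{proposition}\label{centroid}
If three paths $p_1,p_2,p_3$ of length at most $n$ form a triangle in the Cayley graph of $\G$, then $C(p_1)\cap C(p_2)\cap C(p_3)\neq\emptyset$.
\end{proposition}

\begin{proof}
The set $K=Q(p_1)\cap Q(p_2)\cap Q(p_3)$ is a finite tree. It is not empty, as it contains the median of the $Q$-coordinates of the three corners. Let $y_1,y_2,y_3$ be the $W$-coordinates of the corners and $m_q$ their median in $T_q$. Call the segments $[m_q,y_j]_q$ the \emph{legs} at $q$. Each of the three sides in $T_q$ is the union of two legs. Suppose that the proposition fails.

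\smallskip
\emph{Step 1. For every $q\in K$ there is a letter $s$ such that $q\theta_s\in K$ and two of the legs at $q$ begin with a segment of type $s$.}

For one of the three paths $p$ we have $(m_q,q)\notin C(p)$. The projections of $w_0,\dots,w_k$ to the side of $p$ lead from one end of this side to the other, and stay at distance more than $R$ from $m_q$. So two consecutive projections are separated by $m_q$, and the corresponding piece contains the initial segments $J$ and $J'$ of length $R$ of two legs. By ($*$), all subsegments of $J$ and $J'$ of length at least $2n+2$ have the same type $s$.

Now let $p'$ be any of the three paths. Its side contains $J$ or $J'$ and is covered by at most $n$ pieces. One of these pieces thus contains a subsegment of $J$ or $J'$ of length $R/n=2n+2$. This subsegment has type $s$, so $q\theta_s\in Q(p')$ by ($*$). Hence $q\theta_s\in K$.

\smallskip
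\emph{Step 2. The contradiction.}

In Step 1, each vertex $q$ of $K$ selects an edge $\{q,q\theta_s\}$ of $K$. A finite tree has more vertices than edges, so some edge is selected by both of its ends. By symmetry we may assume that these are $q$ and $q'=q\theta_a$. Two of the three legs at $q$ begin with a segment of type $a$, and so do two of the three legs at $q'$. Hence for some $j$, the words
\[
w=q^{-1}(m_q^{-1}y_j)\qquad\text{and}\qquad w'=\theta_aq^{-1}(m_{q'}^{-1}y_j)
\]
both have a prefix of type $a$. By Lemma \ref{median}, $w'$ is equal to $\theta_a(w)$ or to $a\,\theta_a(w)$, so $w$ and $w'$ have the same skeleton. Consider its first pair of consecutive distinct terms. In both words this pair lies in the prefix of type $a$, because that prefix contains $b$ and $c$. So the pair is separated by an $a$ in both words, which contradicts (R).
\end{proof}

\subsection{End of the proof}
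For $g\in\G$ with $|g|\leq n$, choose a geodesic $p_g$ from $1$ to $g$ and put $C_n(g)=C(p_g)$. By \eqref{count} and Proposition \ref{centroid}, applied to $p_g$, $gp_h$ and $p_{gh}$, these sets satisfy the hypotheses of Lemma \ref{crit}. Thus $\G$ has property RD. By Lemmas \ref{perm} and \ref{index}, so do $\Aut(F_2)$ and its subgroup $G$.

Finally, the homomorphism $B_4\to\ZI$ sending each $\sigma_i$ to $1$ sends $z$ to $12$. Together with the quotient map, it embeds $B_4$ in $G\times\ZI$. So $B_4$ has property RD by Lemma \ref{perm}. This proves Theorem \ref{th1} and Corollary \ref{cor}. \qed

\section{Mesoscopic rank}\label{s4}

Let $Z$ be a piecewise Euclidean CAT(0) complex of dimension $n\geq2$ without boundary. A \emph{flat} of $Z$ is a subset isometric to $\RI^n$, and a \emph{flat ball} is a subset isometric to a ball of $\RI^n$. For $A\in Z$ and $r>0$, let $\varphi_A(r)$ be the number of flat balls of center $A$ and radius $r$ which lie in no flat.

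\begin{definition}[\cite{rd,BP}]
The complex $Z$ has \emph{exponential mesoscopic rank} at $A$ if there is $\lambda>1$ such that $\varphi_A(r)\geq\lambda^r$ for all large real $r$. A group has exponential mesoscopic rank if it acts properly, cocompactly and isometrically on a complex with this property at some point.
\end{definition}

We will use two standard facts about a CAT(0) complex of dimension 2. Its vertex links contain no circle of length less than $2\pi$. A locally isometric map to it from a convex subset of $\RI^2$ is an isometric embedding, because local geodesics are geodesics. See \cite[II.5.6 and II.1.4]{BH}.

\section{Proof of Theorem \ref{th2}}\label{s5}

\subsection{The Brady complex and its strips}
We take the following description from \cite{Brady} and \cite{CP}, with the labels used in \cite[Section 6.1]{BP}. The CAT(0) complex $X$ is tiled by unit equilateral \emph{triangles} and by \emph{lozenges} with unit sides and angles $\pi/3$ and $2\pi/3$. The group $G$ acts on $X$ properly, cocompactly and transitively on vertices, and $B_4$ acts properly and cocompactly on $Y=X\times\RI$. Both actions are isometric.

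Label the corners of triangles by 1, the acute corners of lozenges by 2 and the obtuse corners by 3. The link of every vertex is then an octagon with its four main diagonals. Its vertex set is $\ZI/8\ZI$, the edge $\{i,i+1\}$ has label 1 for even $i$ and label 2 for odd $i$, and the edges $\{i,i+4\}$ have label 3. This graph has the following properties.

\begin{itemize}
\item[(L1)] Each vertex lies on exactly one edge with each label. Each path 3-1-3 is closed up by an edge labelled 1.
\item[(L2)] The edges labelled 2 or 3 form two disjoint circles 2-3-2-3. Two vertices are opposite on one of these circles if and only if they are the ends of a path 1-2-1. (These are the pairs $\{i,i+3\}$ with $i$ even.)
\item[(L3)] A path of length greater than $\pi$ lies in at most one circle of length $2\pi$. (Otherwise the two complementary arcs would contain a shorter circle.)
\end{itemize}

By (L2) the lozenges assemble into flats, each tiled by translates of one lozenge. We call them \emph{lozenge planes}. An \emph{axis} is a straight line of a lozenge plane made of sides of lozenges. An axis bounds two rows of lozenges, of width $\sqrt3/2$ and of opposite slants, which we call its \emph{narrow strips}.

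An axis with vertices $(v_k)_{k\in\ZI}$ also bounds a third strip, shown in the middle of Figure \ref{fig}. Let $t_k$ be the triangle on $[v_k,v_{k+1}]$ and $u_k$ its third vertex. By (L2), $t_{k-1}$ and $t_k$ are joined at $v_k$ by the acute corner of a lozenge $M_k$. Let $v'_k$ be the opposite vertex of $M_k$. By (L1), the tiles $M_k,t_k,M_{k+1}$ are completed around $u_k$ by a triangle $t'_k=(u_k,v'_k,v'_{k+1})$. All these tiles form a flat strip of width $\sqrt3$, the \emph{wide strip}. It traces a path 1-2-1 at each $v'_k$, so its second boundary line is again an axis by (L2). Its midline $(u_k)$ consists of short diagonals of lozenges.

The three strips along an axis trace distinct paths of length $\pi$ in the link of each $v_k$. Hence any two of them together form a flat strip.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.6cm,y=1.386cm,font=\footnotesize]
\fill[gray!25] (0,0)--(0.5,-1)--(1.5,-1)--(1,0)--(0.5,1)--(1,2)--(1.5,3)--(0.5,3)--(0,2)--(-0.5,1)--cycle;
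\foreach \k in {-2,...,3}{
  \draw (\k+0.5,-1)--(\k,0)--(\k+0.5,1)--(\k,2)--(\k+0.5,3);
  \draw (\k,0)--(\k-0.5,1)--(\k,2);}
\draw (-1.5,-1)--(3.5,-1) (-1.5,3)--(3.5,3);
\draw[thick,->] (-2.5,0)--(3.9,0);
\draw[thick,->] (-2.5,2)--(3.9,2);
\node at (0,1) {$M_k$};       \node at (1.03,1) {$M_{k+1}$};
\node at (0.5,0.3) {$t_k$};   \node at (1.5,0.3) {$t_{k+1}$};
\node at (0.5,1.7) {$t'_k$};  \node at (1.5,1.7) {$t'_{k+1}$};
\node at (0.75,-0.5) {$N_k$}; \node at (1.75,-0.5) {$N_{k+1}$};
\node at (0.75,2.5) {$N'_k$}; \node at (1.75,2.5) {$N'_{k+1}$};
\fill (0.5,1) circle (2.2pt);
\fill (1,0) circle (2.2pt);
\fill (1,2) circle (2.2pt);
\end{tikzpicture}
\caption{A band and its $k$-th block. The dots are $v_{k+1}$, $u_k$ and $v'_{k+1}$.}\label{fig}
\end{figure}

Orient the wide strip by increasing $k$. Let $N_k$ be the lozenge on $[v_k,v_{k+1}]$ with an obtuse corner at $v_{k+1}$, and $N'_k$ the lozenge on $[v'_k,v'_{k+1}]$ with an obtuse corner at $v'_{k+1}$. These lozenges form two narrow strips. We call their union with the wide strip a \emph{band}, and $M_k\cup t_k\cup t'_k\cup N_k\cup N'_k$ the $k$-th \emph{block} of the band. The next lemma is a version of the propagation of $w$-blocks in \cite[Section 2]{puzzles}.

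\begin{lemma}\label{block}
A flat of $X$ which contains a block of a band contains all the later blocks.
\end{lemma}

\begin{proof}
A flat is a union of tiles, and traces a circle of length $2\pi$ in the link of each of its vertices. At $u_k$ the tiles $t_k,M_k,t'_k$ span an angle $4\pi/3$. By (L3) the flat agrees with the band around $u_k$, so it contains $M_{k+1}$. At $v_{k+1}$ the tiles $N_k,t_k,M_{k+1}$ span an angle $4\pi/3$, so the flat contains $t_{k+1}$ and $N_{k+1}$. In the same way it contains $t'_{k+1}$ and $N'_{k+1}$.
\end{proof}

\subsection{Exponential mesoscopic rank for $X$ and $G$}

\begin{proposition}\label{disks}
For every vertex $A$ of $X$ and all large $r$, we have $\varphi_A(r)\geq4^{r/11-5}$.
\end{proposition}

\begin{proof}
In a lozenge plane, let $\Sigma$ be the sector of angle $2\pi/3$ spanned by an obtuse corner at a vertex $O$. Its boundary rays lie on axes $d_1$ and $d_2$, which we orient so that these rays run towards $O$. The wide strip along $d_i$ then determines a band. One narrow strip of this band is the row along $d_i$ on the side of $\Sigma$, because the corner of $\Sigma$ at $O$ is obtuse.

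Build a flat half-plane $H_i$ bounded by $d_i$ by stacking strips. Begin with the wide strip and then the other narrow strip of the band. At each later step, add either of the two unused strips along the last axis.

Draw $\Sigma$ in $\RI^2$. Let $E\supset\Sigma\setminus\{O\}$ be the open half-plane bounded by the perpendicular at $O$ to the bisector of $\Sigma$. It consists of $\Sigma\setminus\{O\}$ and two wedges of angle $\pi/6$. Map the wedges isometrically into $H_1$ and $H_2$, extending the identity on the boundary rays of $\Sigma$. The resulting map $E\to X$ is locally isometric, hence an isometric embedding.

The bisector of $\Sigma$ consists of short diagonals, so its point at distance $k=\lfloor r\rfloor+1$ from $O$ is a vertex. By transitivity we may assume that this vertex is $A$. Let $D\subset X$ be the image of the disk of center $A$ and radius $r$ in $E$. The radius perpendicular to $d_i$ crosses $d_i$ at distance $k/2$ from $O$, and continues into $H_i$ for a length
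\[
h=r-k\sqrt3/2\geq r/8-1 .
\]

\emph{The disk $D$ lies in no flat.} For large $r$ it contains a block of each of the two bands. Suppose that a flat contains $D$, and identify it with $\RI^2$ by extending the coordinates on $D$. By Lemma \ref{block} it contains a forward ray of the midline of each band. These rays start in $E$ and run parallel to $d_1$ and $d_2$, at distance $\sqrt3/2$ on the outer side. So they cross, at an angle $\pi/3$, at the point of the bisecting line at distance 1 behind $O$. But both rays consist of short diagonals, and two distinct lozenges would then overlap. This is impossible.

\emph{There are many such disks.} Two wide strips are never consecutive in $H_i$, so two consecutive strips have total width at most $3\sqrt3/2<2.6$. The above radius therefore crosses the first $2\lfloor h/2.6\rfloor\geq r/11-3$ strips of $H_i$. All but two of these were chosen freely among two possibilities. The set $D$ determines these choices, since an isometric parametrization of $D$ is determined by its restriction to a neighbourhood of $A$. The choices for $i=1$ and $i=2$ are independent, which gives at least $4^{r/11-5}$ disks.
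\end{proof}

\subsection{Exponential mesoscopic rank for $Y$ and $B_4$}
We conclude as in \cite{BP}. For each disk $D$ as above, the ball of center $(A,0)$ and radius $r$ in $D\times\RI$ is a flat ball of $Y$. It projects onto $D$, so distinct disks give distinct balls.

Suppose that such a ball lies in a flat $\Psi\simeq\RI^3$ of $Y$. The two components of a geodesic of $X\times\RI$ are geodesics of constant speed. Hence the line of $\Psi$ extending the vertical diameter of the ball is vertical, and so are all the lines of $\Psi$ parallel to it. Thus $\Psi=\Phi\times\RI$ for a flat $\Phi$ of $X$ containing $D$, a contradiction.

The lower bound of Proposition \ref{disks} therefore holds for $Y$ at $(A,0)$ as well. This proves Theorem \ref{th2}. \qed

\end{document}
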